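\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}
\newcommand{\PL}{\mathrm{PL}}
\DeclareMathOperator{\tb}{tb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A note on PL surfaces in simply connected $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The PL genus of a second homology class of a $4$-manifold is the least genus of a piecewise linear surface representing it, where the surface need not be locally flat. For every $g\geq1$ we construct a compact $4$-manifold homotopy equivalent to $S^2$ in which $d$ times the generator has PL genus exactly $|d|(g-1)+1$, for all $d\neq0$. We show that PL genus can exceed any given norm, whatever the fundamental group and intersection form, although it never grows faster than linearly. We also realize Thurston norms by PL surfaces in simply connected $4$-manifolds. All the examples have nonempty boundary.
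\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a smooth, connected, oriented $4$-manifold. The \emph{PL genus} of $\alpha\in H_2(W;\Z)$ is
\[
G_W^{\PL}(\alpha)=\min\{g(F)\mid F\subseteq \mathring W,\ [F]=\alpha\},
\]
where $F$ ranges over closed, connected, oriented, piecewise linearly embedded surfaces. Such a surface may have finitely many singular points, near which it is the cone on a knot. Allowing only smooth surfaces gives the usual genus function $G_W\geq G_W^{\PL}$.

If $W$ is compact and has a handle decomposition without $1$-handles, then $G^{\PL}_W$ vanishes identically: take parallel copies of the cores of the $2$-handles, band them together, and cone off the resulting knot in the $0$-handle. It is therefore not obvious that $G^{\PL}_W$ is ever nonzero when $W$ is simply connected. For compact manifolds homotopy equivalent to $S^2$, the question whether the generator is represented by a PL sphere was Problem~4.25 in Kirby's list~\cite{Kirby}. It was answered negatively by Levine and Lidman~\cite{LL}, and later by Hayden and Piccirillo~\cite{HP}. This leaves the minimal genus problem itself: how large can $G_W^{\PL}$ be on a simply connected manifold, and can it be determined when it is nonzero? We take up the second question in Subsections~\ref{sec:spheres} and~\ref{sec:thurston}, and the first in Subsection~\ref{sec:general}.

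\subsection{PL minimal genus problem in homotopy \texorpdfstring{$2$}{2}-spheres}\label{sec:spheres}

Our first result computes the whole function for an infinite family.

\begin{theorem}\label{thm:exact}
For every $g\geq1$ there is a compact, smooth $4$-manifold $W_g$, homotopy equivalent to $S^2$, such that
\[
G^{\PL}_{W_g}(d\cdot h)=G_{W_g}(d\cdot h)=|d|(g-1)+1
\]
for all $d\neq0$, where $h$ generates $H_2(W_g;\Z)$. Moreover, $W_g$ is homeomorphic to a smooth manifold in which the generator is represented by a smoothly embedded sphere.
\end{theorem}

The closest earlier work is~\cite{HP}. There, an embedding in $S^4$ forces the singularity of a PL sphere to be a slice knot, and the adjunction inequality rules out the resulting smooth sphere. The same reasoning gives $2G^{\PL}_W\geq G_W$ whenever $W\subseteq S^4$. So that method can also detect large PL genus, but it loses a factor of two, and an embedding in $S^4$ requires the intersection form to vanish. The obstruction of~\cite{LL} comes from the correction terms of $\partial W$; see~\cite{KimRuberman} for the topological category. In the relative setting, Hom, Stoffregen and Zhou~\cite{HSZ} showed that knots in boundaries of homology balls can require PL surfaces of arbitrarily large genus.

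\subsection{PL minimal genus problem in other \texorpdfstring{$4$}{4}-manifolds}\label{sec:general}

A \emph{$2$-handlebody} is a compact, connected, oriented $4$-manifold built from handles of index at most two. Every finitely presented group and every integral symmetric bilinear form occur as the fundamental group and the intersection form, respectively, of some $2$-handlebody. We use the same symbol for an integral class and its image in real homology.

\begin{theorem}\label{thm:large}
Let $X$ be a $2$-handlebody and let $\|\cdot\|$ be any norm on $H_2(X;\R)$. There are compact, smooth $4$-manifolds $W\subseteq X\subseteq W'$ such that both inclusions are homotopy equivalences, $W$ is homeomorphic to $W'$, and
\[
G_W^{\PL}(\alpha)\geq\|\alpha\|\qquad\text{for all }\alpha\in H_2(W;\Z).
\]
\end{theorem}

In particular $W$ contains no homologically essential PL sphere. Equivalently, every embedding of a knot trace in $W$ is trivial on second homology. The order of growth in Theorem~\ref{thm:large} is the best possible: on any compact $4$-manifold, $G^{\PL}_W$ is bounded above by a linear function of $\|\alpha\|$ (Proposition~\ref{prop:upper}).

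\begin{corollary}\label{cor:open}
Let $X$ be a $2$-handlebody and $\|\cdot\|$ a norm on $H_2(X;\R)$. The interior of $X$ has a smooth structure in which every class $\alpha$ has PL genus at least $\|\alpha\|$.
\end{corollary}

This applies, for example, to $S^2\times\R^2$ and to $\CP^2$ minus a point. For smooth surfaces, results of this kind are due to Gompf~\cite{GompfOpen}.

\subsection{PL surfaces and the Thurston norm}\label{sec:thurston}

For a closed, oriented surface $F$ with components $F_j$, set $\chi_-(F)=\sum_j\max\{0,2g(F_j)-2\}$. Let $x_W^{\PL}(\alpha)$ be the least value of $\chi_-(F)$ over all, possibly disconnected, PL surfaces $F\subseteq\mathring W$ representing $\alpha$. The same definition in a $3$-manifold $Y$ gives the Thurston norm $x_Y$~\cite{Thurston}.

\begin{theorem}\label{thm:thurston}
Let $Y$ be a closed, connected, oriented, irreducible $3$-manifold whose fundamental group is normally generated by $b_1(Y)$ elements. Then $Y$ embeds in a compact, simply connected, smooth $4$-manifold $W$ so that $H_2(Y;\Z)\to H_2(W;\Z)$ is an isomorphism which identifies $x_Y$ with $x^{\PL}_W$.
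\end{theorem}

The hypothesis on the group holds for the $0$-surgery on any link in $S^3$ with vanishing linking numbers.

The proofs combine two known ideas. One is Yasui's~\cite{Yasui}, who glued a knot trace to its mirror image in order to play the two orientations of a $4$-manifold against each other. The other is the $W$-modification of Akbulut and Yasui~\cite{AY}, which builds on work of Akbulut and Matveyev~\cite{AM} and shrinks a $2$-handle until it becomes Stein. We apply this modification and its mirror image to the same handle. Each can be undone separately by enlarging the manifold, so the result embeds in a Stein domain with either orientation. The contributions of a singular point to the two adjunction inequalities then cancel.

We do not settle the corresponding problem for \emph{closed} simply connected $4$-manifolds. The modification changes the boundary and has no closed counterpart that we know of; see~\cite{Yasui} for the relation between that problem and handle decompositions.

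\section{Genera of PL surfaces}

Let $F\subseteq\mathring W$ be a connected PL surface. A regular neighbourhood of an arc in $F$ through all the singular points is a $4$-ball $B$ which meets $F$ in a disk. Outside $B$ the surface is locally flat, and so it can be smoothed. We obtain a smooth, properly embedded surface $F^\circ\subseteq W\sm\mathring B$ of genus $g(F)$, whose boundary is a knot in $\partial B$ and which represents $[F]$ in $H_2(W,B;\Z)\cong H_2(W;\Z)$.

By a \emph{filling} we mean a compact, connected symplectic $4$-manifold with nonempty, weakly convex, possibly disconnected boundary. Stein domains are examples. Boundary connected sums of fillings are fillings, and so is the result of attaching a $2$-handle to a filling along a Legendrian knot, with framing one less than the contact framing. These operations only deform the original symplectic form near the boundary, so the new first Chern class restricts to the old one. They also preserve the class of Stein domains~\cite{Eliashberg90,Weinstein,GompfStein,EH02}. We need the following forms of the adjunction inequality.

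\begin{lemma}\label{lem:adjunction}
Let $S$ be a smooth, closed, connected, oriented surface in a filling $Z$, with $[S]^2=0$.
\begin{enumerate}
\item We have $|\langle c_1(Z),[S]\rangle|\leq\max\{0,2g(S)-2\}$.
\item \textup{\cite{LM}, \cite[Theorem~11.4.7]{GS}} If $Z$ is Stein and $[S]\neq0$, then $g(S)\geq1$.
\end{enumerate}
\end{lemma}

Part (1) holds because $Z$ embeds symplectically in a closed symplectic manifold with $b_2^+>1$~\cite{Eliashberg04,Etnyre,KMP}. There $c_1$ is a Seiberg--Witten basic class~\cite{Taubes}, and the adjunction inequality~\cite{KM,MST} applies. If $S$ is a sphere, one first adds a trivial handle.

The next proposition is the source of all our lower bounds. For spheres in closed manifolds, the construction in its proof is that of~\cite{Yasui}.

\begin{proposition}\label{prop:double}
Let $i_+\colon W\to Z_+$ and $i_-\colon W\to Z_-$ be smooth embeddings of a $4$-manifold in fillings, where $i_+$ preserves and $i_-$ reverses orientation. Set $c_\pm=i_\pm^*c_1(Z_\pm)$. If $\alpha\in H_2(W;\Z)$ is represented by a connected PL surface of genus $g$, then
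\[
|\langle c_+,\alpha\rangle|+|\langle c_-,\alpha\rangle|\leq\max\{0,4g-2\}.
\]
If $Z_+$ and $Z_-$ are Stein and $(i_+)_*\alpha\neq0$, then also $g\geq1$.
\end{proposition}

\begin{proof}
Take $B$ and $F^\circ$ as above, and regard them as subsets of both $Z_+$ and $Z_-$. Fix a point of $\partial B\sm\partial F^\circ$. In each of $Z_\pm\sm\mathring B$, join this point to $\partial Z_\pm$ by an arc, which by general position misses $F^\circ$. Let $Z'_\pm$ be the result of removing $B$ and a thin neighbourhood of the arc from $Z_\pm$. The inclusion $Z_\pm'\to Z_\pm$ is isotopic to a diffeomorphism. The boundaries of $Z'_+$ and $Z'_-$ contain the same $3$-ball $D\subseteq\partial B$, with opposite orientations, and $\partial F^\circ\subseteq\mathring D$.

Gluing along $D$ gives $Z'_+\cup_DZ'_-\cong Z_+\natural Z_-$. The two copies of $F^\circ$, the second with its orientation reversed, fit together to form a smooth, closed, connected surface $S$ of genus $2g$, with
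\[
[S]=(i_+)_*\alpha-(i_-)_*\alpha,\qquad [S]^2=\alpha^2-\alpha^2=0.
\]
Negating the symplectic form of a filling preserves its orientation and negates $c_1$. We may therefore assume that $\langle c_+,\alpha\rangle\geq0\geq\langle c_-,\alpha\rangle$. Then
\[
\langle c_1(Z_+\natural Z_-),[S]\rangle=|\langle c_+,\alpha\rangle|+|\langle c_-,\alpha\rangle|,
\]
and both claims follow from Lemma~\ref{lem:adjunction}.
\end{proof}

The self-intersection of $\alpha$ does not appear in this bound. The next result shows that no quadratic term is possible.

\begin{proposition}\label{prop:upper}
Let $W$ be compact and let $\|\cdot\|$ be a norm on $H_2(W;\R)$. There is a constant $c$ such that $G^{\PL}_W(\alpha)\leq c(1+\|\alpha\|)$ for all $\alpha\in H_2(W;\Z)$.
\end{proposition}

\begin{proof}
Choose smooth, connected surfaces $F_1,\dots,F_k$ in general position whose classes generate $H_2(W;\Z)$. Every $\alpha$ can be written as $\sum n_i[F_i]$ with $N=\sum|n_i|$ at most a constant multiple of $1+\|\alpha\|$. Remove disjoint small balls from $W$, one around each intersection point and one around a further point of each $F_i$. What is left of $F_i$ has trivial normal bundle, so we can take $|n_i|$ disjoint parallel copies of it, oriented according to the sign of $n_i$.

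The union of these copies is an embedded surface whose number of components, number of boundary circles, and Euler characteristic are all $O(N)$. Using $O(N)$ oriented bands, turn the link in each boundary sphere, if nonempty, into a knot. Using $O(N)$ tubes, make the surface connected. Coning off the knots gives a PL surface of genus $O(N)$ which represents $\alpha$.
\end{proof}

\section{Shrinking a \texorpdfstring{$2$}{2}-handle for both orientations}

We first isolate the properties of the Mazur manifold that underlie the $W$-modification of~\cite{AY}.

\begin{lemma}\label{lem:mazur}
There are compact, contractible, smooth $4$-manifolds $C$ and $C'$ with $\partial C=\partial C'$, and a framed knot $a\subseteq\partial C$, with the following properties.
\begin{enumerate}
\item There are orientation-preserving embeddings $C\to B^4$ and $B^4\to C'$. Each identifies a framed tubular neighbourhood of $a$ in $\partial C=\partial C'$ with a fixed tubular neighbourhood of the $0$-framed unknot $U\subseteq S^3$.
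\item The manifold $C$ has a Stein structure for which $a$ is Legendrian and its framing is the contact framing.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\subseteq S^3$ be an unknot and let $Q$ be the Mazur pattern in the solid torus $S^3\sm A$. As a knot in $S^3$, the curve $Q$ is unknotted, and it has linking number one with $A$. Define $C$ by placing a dot on $A$ and giving $Q$ framing $0$, and define $C'$ by exchanging these roles. Both manifolds are contractible and are bounded by the $0$-surgery on $A\cup Q$. Let $a$ be a small $0$-framed meridian of $A$.

In $C'$, the framed knot $a$ bounds the cocore of the $2$-handle. A tubular neighbourhood of the cocore is the required copy of $B^4$. For the other embedding, attach a $2$-handle to $C$ along a second $0$-framed meridian of $A$. It cancels the $1$-handle, and the effect on the diagram is to erase $A$. Then $Q\cup a$ is a $0$-framed unlink, so $Q$ can be cancelled by a $3$-handle attached away from $a$. The result is $B^4$, in whose boundary $a$ is the $0$-framed unknot. This proves (1).

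Part (2) is due to Akbulut and Matveyev~\cite{AM}. The pattern $Q$ has a Legendrian front in the solid torus with $\tb=2$; see also~\cite{CFHH}. Draw this front over a $1$-handle in the standard form of~\cite{GompfStein} and stabilize it once. The framing $0$ is then $\tb-1$, so $C$ is Stein. The knot $a$ is a further horizontal strand over the $1$-handle. It has neither cusps nor crossings, so $\tb(a)=0$.
\end{proof}

Now let $V$ be a compact, connected, oriented $4$-manifold and $L=K_1\cup\dots\cup K_m\subseteq\partial V$ an oriented, framed link. Let $X$ be the result of attaching $2$-handles to $V$ along $L$. Fix an orientation of $a$ and orient $U$ to match. We regard $C$, $C'$ and $B^4$ as carrying the framed knots $a$, $a$ and $U$, respectively.

For $p\geq0$ and $E_1,E_2\in\{C,B^4,C'\}$, define $X_p(E_1,E_2)$ as follows. At $2p$ distinct points of each $K_i$, form boundary connected sums of pairs, $p$ of them with $E_1$ and $p$ of them with the mirror image $\ol{E_2}$. This replaces $K_i$ by its framed connected sum with $2p$ knots. Then attach $2$-handles along the resulting $m$ framed knots. Note that $X_p(B^4,B^4)=X$. We set
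\begin{equation}\label{eq:four}
W=X_p(C,C),\qquad W'=X_p(C',C'),\qquad Z_+=X_p(C,B^4),\qquad Z_-=\ol{X_p(B^4,C)}.
\end{equation}
Thus $Z_-$ is obtained from $(\ol V,L)$ in the same way that $Z_+$ is obtained from $(V,L)$.

\begin{lemma}\label{lem:embeddings}
There are orientation-preserving embeddings
\[
W\subseteq Z_+\subseteq X,\qquad W\subseteq\ol{Z_-}\subseteq X,\qquad X\subseteq W'.
\]
They are homotopy equivalences, and they restrict to the identity on $V$ and on the $m$ handles. Moreover, $W$ and $W'$ are homeomorphic, by a map which is compatible with the resulting identifications of second homology.
\end{lemma}

\begin{proof}
Form all the boundary connected sums along $3$-balls inside the tubular neighbourhoods of Lemma~\ref{lem:mazur}\,(1). The embeddings $C\to B^4$ and $B^4\to C'$ can then be applied to any chosen set of summands. Each gives a homotopy equivalence of boundary connected sums which matches the attaching regions of the $2$-handles. It therefore extends over the handles by the identity, and the extension is again a homotopy equivalence.

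By Freedman~\cite{Freedman}, the identity of $\partial C$ extends to a homeomorphism $C\to C'$. Applying this to every summand gives a homeomorphism $W\to W'$. Since the summands are contractible, it is homotopic to the inclusion $W\subseteq X\subseteq W'$.
\end{proof}

We use these embeddings to identify the homology of all the manifolds in~\eqref{eq:four} with that of $X$. For $\alpha\in H_2(X;\Z)$, write $(\alpha_1,\dots,\alpha_m)$ for its image in $H_2(X,V;\Z)\cong\Z^m$.

\begin{lemma}\label{lem:stein}
Suppose that $V$ is a filling. There is an integer $p_0\geq0$ such that the following hold for all $p\geq p_0$.
\begin{enumerate}
\item The manifold $Z_+$ is a filling whose first Chern class restricts to $c_1(V)$. If $V$ is Stein, so is $Z_+$.
\item If $V=\natural^k(S^1\times B^3)$ with its standard Stein structure, then for every $\alpha\in H_2(X;\Z)$ there is a Stein structure on $Z_+$ with
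\[
|\langle c_1(Z_+),\alpha\rangle|\geq(p-p_0)\sum_i|\alpha_i|.
\]
\end{enumerate}
If $\ol V$ is a filling, the same statements hold for $\ol V$ and $Z_-$.
\end{lemma}

\begin{proof}
Isotope $L$ to be Legendrian, and let $t_i$ be the contact framing of $K_i$ minus its given framing. Choose $p_0\geq0$ with $p_0\geq1-t_i$ for all $i$. The boundary connected sum of $V$ with copies of $C$ is a filling, and it is Stein if $V$ is.

The contact framing of a Legendrian connected sum is one more than the sum of the two contact framings; this is the local computation behind the formula $\tb(K\#K')=\tb(K)+\tb(K')+1$ of~\cite{EH03}. By Lemma~\ref{lem:mazur}\,(2), after summing $K_i$ with $p$ copies of $a$, the contact framing exceeds the attaching framing by $t_i+p$. Stabilize this knot
\[
s_i=t_i+p-1\geq p-p_0
\]
times, with any choice of signs. The attaching framing is now one less than the contact framing. This proves (1).

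In case (2), the class $c_1(Z_+)$ is represented by the cocycle whose value on each $2$-handle is the rotation number of its attaching circle~\cite[Proposition~2.3]{GompfStein}. Compare two Stein structures. In the first, all stabilizations of the $i$th knot have the sign of $\alpha_i$, and in the second they all have the opposite sign. (If $\alpha_i=0$, choose either sign.) The two values of $\langle c_1,\alpha\rangle$ differ by $2\sum s_i|\alpha_i|$, so one of them has absolute value at least $\sum s_i|\alpha_i|$.
\end{proof}

\section{The PL genus functions}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\Sigma$ be the closed, oriented surface of genus $g$, and let $V=\Sigma\times D^2$. The standard genus $g$ Heegaard splitting of $S^3$ shows that $S^2\times I$ is obtained from $\Sigma\times I$ by attaching $2g$ three-dimensional $2$-handles. Taking the product with $I$, we find a framed link $L\subseteq\partial V$ for which $X=S^2\times D^2$. The class $h=[\Sigma]$ generates $H_2(X;\Z)$.

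The manifold $V$ has a Stein structure with $|\langle c_1(V),h\rangle|=2g-2$. Indeed, in the usual diagram with $2g$ one-handles, the attaching circle of the $2$-handle has a Legendrian representative with $\tb=2g-1$ and rotation number zero~\cite{GompfStein}, and we stabilize it $2g-2$ times with the same sign. A reflection of $D^2$ carries this to a Stein structure on $\ol V$ with the same property.

Choose $p$ large enough for Lemma~\ref{lem:stein}\,(1) to apply to both $V$ and $\ol V$, and let $W_g=W$. By Lemma~\ref{lem:embeddings}, $W_g$ is homotopy equivalent to $S^2$ and homeomorphic to $W'$. In $W'$ the generator is represented by the smooth sphere $S^2\times\{0\}\subseteq X$.

Let $d\neq0$ and $\gamma=G^{\PL}_{W_g}(d\cdot h)$. Proposition~\ref{prop:double}, applied to the Stein domains $Z_\pm$, gives $\gamma\geq1$ and
\[
4\gamma-2\geq2|d|(2g-2).
\]
Since $\gamma$ is an integer, $\gamma\geq|d|(g-1)+1$.

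For the reverse inequality, choose a smooth map $f\colon\Sigma\to S^1$ which is surjective on fundamental groups. Then
\[
\{(x,z/2)\in\Sigma\times D^2\mid z\in S^1,\ z^{|d|}=f(x)\}
\]
is a smooth surface in $\mathring V\subseteq W_g$, and it is a connected $|d|$-fold cover of $\Sigma$. It has genus $|d|(g-1)+1$ and, suitably oriented, represents $d\cdot h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Let $V$ be the union of the $0$- and $1$-handles of $X$, and let $L$ be the attaching link of the $2$-handles. Both $V$ and $\ol V$ are diffeomorphic to $\natural^k(S^1\times B^3)$. Take $p_0$ as in Lemma~\ref{lem:stein}, large enough for both. Since $H_2(V;\R)=0$, the function $\sum|\alpha_i|$ is a norm on $H_2(X;\R)$. Hence we can choose $p\geq p_0$ so that
\[
(p-p_0)\sum_i|\alpha_i|\geq2\|\alpha\|\qquad\text{for all }\alpha.
\]
Define $W$ and $W'$ by~\eqref{eq:four}. Lemma~\ref{lem:embeddings} gives all the claims except the genus bound.

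Given $\alpha$, Lemma~\ref{lem:stein}\,(2) provides Stein structures on $Z_+$ and $Z_-$ with $|\langle c_1(Z_\pm),\alpha\rangle|\geq2\|\alpha\|$. These structures depend on $\alpha$, but the smooth manifolds do not. By Proposition~\ref{prop:double},
\[
4\|\alpha\|\leq\max\{0,4G^{\PL}_W(\alpha)-2\}\leq4G^{\PL}_W(\alpha).\qedhere
\]
\end{proof}

\begin{remark}
Taking $X$ to be the disk bundle over $S^2$ with Euler number $n$ gives, for every $n\in\Z$ and $N\geq 1$, a homotopy $2$-sphere whose generator $h$ has square $n$ and satisfies $G^{\PL}_W(d\cdot h)\geq N|d|$ for all $d$. More generally, if $X$ has no $1$-handles then $G^{\PL}_{W'}$ vanishes identically, so the PL genus of every nonzero class distinguishes $W$ from the homeomorphic manifold $W'$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:open}]
Take $W$ and $W'$ from the proof of Theorem~\ref{thm:large}. The inclusion $\mathring X\subseteq W'$, followed by the homeomorphism $W'\to W$ of Lemma~\ref{lem:embeddings}, identifies $\mathring X$ with an open subset of $\mathring W$ and respects our identifications of second homology. Give $\mathring X$ the smooth structure of this open subset. Any PL surface in it is a PL surface in $W$, so the bound of Theorem~\ref{thm:large} applies.
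\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thurston}]
Let $V=Y\times[-1,1]$. Let $L\subseteq Y\times\{1\}$ be a framed link with $m=b_1(Y)$ components which normally generate $\pi_1(Y)$. Then $X$ is simply connected. The map $\Z^m\cong H_2(X,V;\Z)\to H_1(Y;\Z)$ is surjective, and hence injective because the target has rank $m$. Since also $H_3(X,V;\Z)=0$, the inclusion of $Y\times\{0\}$ in $X$ is an isomorphism on $H_2$. By Lemma~\ref{lem:embeddings}, for every $p$ the manifold $W$ is simply connected and $H_2(Y;\Z)\cong H_2(W;\Z)$. Surfaces in $Y\times\{0\}$ show that $x_W^{\PL}\leq x_Y$. If $x_Y$ vanishes identically we are done, so assume that it does not.

The unit ball of $x_Y$ has finitely many faces. By work of Thurston~\cite{Thurston} and Gabai~\cite{Gabai}, applied to one class in the open cone over each top-dimensional face, there are cooriented taut foliations of $Y$ whose Euler classes $e_1,\dots,e_k$ satisfy
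\[
x_Y(\alpha)=\max_j|\langle e_j,\alpha\rangle|\qquad\text{for all }\alpha.
\]
Each $e_j$ takes even values, because it reduces to $w_2(Y)=0$. By Eliashberg and Thurston~\cite{ET}, the $j$th foliation gives $V$ the structure of a filling with $c_1(V)=\pm e_j$; see~\cite{Bowden,KazezRoberts} for foliations of low regularity. Reflecting $[-1,1]$ does the same for $\ol V$. Choose $p$ so that Lemma~\ref{lem:stein}\,(1) applies to all these $2k$ fillings.

Let $F\subseteq\mathring W$ be a connected PL surface. For each $j$, Proposition~\ref{prop:double} gives
\[
2|\langle e_j,[F]\rangle|\leq\max\{0,4g(F)-2\}.
\]
As $\langle e_j,[F]\rangle$ is even, it follows that $|\langle e_j,[F]\rangle|\leq\chi_-(F)$. Summing over components, the same inequality holds for disconnected $F$. Taking the maximum over $j$ yields $x_Y\leq x^{\PL}_W$.
\end{proof}

\end{document}
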